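\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\md}[1]{\stackrel{#1}{\equiv}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{\boldmath #1}\ }

\title{\bf\Large The edge-connectivity threshold for modulo orientations\\
with bounded out-degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph and let $p:V(G)\to Z_k$ prescribe residues whose sum is
$|E(G)|$ modulo $k$. Hasanvand showed that edge-connectivity $3k-3$ guarantees an
orientation whose out-degrees have these residues and satisfy
$|d^+_G(v)-d_G(v)/2|<k$. We prove that edge-connectivity $2k$ is enough, and that
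$2k$ is the exact threshold for every $k\ge5$, even when the bound on out-degrees
is dropped. We also construct a $9$-edge-connected graph with no modulo
$5$-orientation, which disproves Jaeger's circular flow conjecture in one of its
two remaining cases. Finally, we reduce the number of spanning trees in the
partition-connected version of Hasanvand's theorem from $2k-2$ to the optimal
value $k$.
\end{abstract}

%==============================================================================
\section{Introduction}

Graphs are finite and loopless and may have parallel edges; a {\bf general graph}
may also have loops. Let $G$ be a graph and let $A\subseteq V(G)$. We write
$d_G(A)$ for the number of edges joining $A$ to $V(G)\setminus A$, and $G/A$ for
the graph obtained by contracting $A$ to one vertex and deleting loops. For a
function $g$ on $V(G)$, we put $g(A)=\sum_{v\in A}g(v)$. The indicator function of
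a vertex $z$ is $\chi_z$. In an orientation of $G$, the out-degree and in-degree
of $v$ are $d^+_G(v)$ and $d^-_G(v)$, and $\partial(v)=d^+_G(v)-d^-_G(v)$. To
{\bf lift} two edges $xv$ and $vy$ is to replace them by an edge $xy$; a loop
created in this way is kept only when we work with general graphs. A graph is
{\bf $m$-tree-connected} if it has $m$ edge-disjoint spanning trees. It is
{\bf $(m,l_0)$-partition-connected} if it is the edge-disjoint union of an
$m$-tree-connected factor and a factor $F$ that can be oriented with
$d^+_F\ge l_0$.

Let $k$ be a positive integer. We call $p:V(G)\to Z_k$ {\bf admissible} if
$\sum_{v}p(v)\md{k}|E(G)|$. A {\bf $p$-orientation} is an orientation with
$d^+_G(v)\md{k}p(v)$ for all $v$. Equivalently, $\partial(v)\md{2k}\beta(v)$ for
all $v$, where
$$\beta(v)=2p(v)-d_G(v)\in Z_{2k}.$$
For odd $k$, a {\bf modulo $k$-orientation} is an orientation with
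$\partial(v)\md{k}0$ for all $v$. It is a $p$-orientation for one particular
admissible $p$.

In 2012 Thomassen~\cite{Thomassen} proved that $(2k^2+k)$-edge-connected graphs
have a $p$-orientation for every admissible $p$. Lov\'asz, Thomassen, Wu, and
Zhang~\cite{LTWZ} lowered this bound to $3k-3$ for odd $k$. Hasanvand obtained the
same bound for all $k$, together with a sharp restriction on the out-degrees.

\begin{thm}[\cite{Hasanvand}]\label{thm:Hasanvand}
Let $G$ be a $(3k-3)$-edge-connected graph and let $p:V(G)\to Z_k$ be admissible.
Then $G$ has a $p$-orientation with $|d^+_G(v)-d_G(v)/2|<k$ for every vertex $v$.
\end{thm}

In 2026 Jafari, building on a method of Alon, Buci\'c, and Davies, improved the
existence part of this theorem as follows. Naserasr~\cite{Naserasr} then gave
another proof and, for modulo $k$-orientations, a version that restricts only the
odd cuts.

\begin{thm}[\cite{Jafari}]\label{thm:Jafari}
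Every $k$-tree-connected graph, and hence every $2k$-edge-connected graph, has a
$p$-orientation for every admissible $p:V(G)\to Z_k$.
\end{thm}

The known lower bounds come from work on Jaeger's circular flow
conjecture~\cite{Jaeger}, which asserts that for odd $k$ every
$(2k-2)$-edge-connected graph has a modulo $k$-orientation. Han, Li, Wu, and Zhang
(2018) disproved it for $k\ge7$.

\begin{thm}[\cite{HLWZ}]\label{thm:HLWZ}
Let $k$ be odd. There is a graph with no modulo $k$-orientation that is
$(2k-2)$-edge-connected if $k\ge7$, and one that is $(2k-1)$-edge-connected if
$k\ge11$.
\end{thm}

Thus the bound $2k$ in Theorem~\ref{thm:Jafari} was known to be optimal for odd
$k\ge11$. In this paper, we determine the optimal edge-connectivity in
Theorem~\ref{thm:Hasanvand}, and in Theorem~\ref{thm:Jafari}, for every $k\ge5$.

\begin{thm}\label{thm:main}
Let $k$ be a positive integer.
\begin{enumerate}
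\item[\rm(i)] If $G$ is $2k$-edge-connected and $p:V(G)\to Z_k$ is admissible,
then $G$ has a $p$-orientation with $|d^+_G(v)-d_G(v)/2|<k$ for every vertex $v$.
\item[\rm(ii)] If $k\ge5$, then there are a $(2k-1)$-edge-connected graph $G$ and
an admissible $p:V(G)\to Z_k$ such that $G$ has no $p$-orientation at all.
\end{enumerate}
\end{thm}

Part (i) is proved in Section~\ref{sec:edge} under a weaker hypothesis. For
$k\in\{3,4\}$ the threshold is $2k-1$ or $2k$, and we do not decide which; see
Remark~\ref{rem:open}.

For odd $k$, we show that the lower bound holds already for modulo
$k$-orientations.

\begin{thm}\label{thm:Jaeger}
For every odd $k\ge5$, there is a $(2k-1)$-edge-connected graph with no modulo
$k$-orientation. In particular, there is a $9$-edge-connected graph with no modulo
$5$-orientation.
\end{thm}

The new cases are $k=5,7,9$. Jaeger's conjecture was open for $k=3$ and $k=5$,
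see~\cite{GIL}. Now only $k=3$, which is Tutte's $3$-flow conjecture, remains.
Jaeger had observed that modulo $5$-orientations of all $9$-edge-connected graphs
would yield Tutte's $5$-flow conjecture, see~\cite{LTWZ}.
Theorem~\ref{thm:Jaeger} rules out this approach, but it does not disprove the
$5$-flow conjecture.

In Section~\ref{sec:partition}, we turn to partition-connected graphs. One
consequence is the next theorem, whose case $m=2k-2$ is due to
Hasanvand~\cite{Hasanvand}.

\begin{thm}\label{thm:trees}
Let $m\ge k$, let $G$ be an $m$-tree-connected graph with $z\in V(G)$, and let
$p:V(G)\to Z_k$ be admissible. Then $G$ has a $p$-orientation in which every vertex
$v\ne z$ satisfies
$$m-k+1\le d^+_G(v)\le\max\{m,\;d_G(v)-(m-k+1)\}.$$
\end{thm}

Our upper bounds combine the key lemma behind Theorem~\ref{thm:Jafari} with
lifting arguments. Our constructions borrow three ingredients from~\cite{HLWZ}: a
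complete graph with added triangles, two vertices attached to it with the same
neighbours, and an odd wheel. The main new step is to put several such pieces in a
small cyclic structure, where each piece excludes two flow values while needing
only two more edges.

%==============================================================================
\section{Basic tools}

\subsection{Flows and spanning trees}

Fix a reference orientation of $G$. By a {\bf flow} we mean any function
$h:E(G)\to\mathbb R$, and $\partial h(v)$ denotes its net outflow at $v$. The first
lemma is a form of Hakimi's theorem.

\begin{lem}[\cite{Hakimi}]\label{lem:Hakimi}
Let $b:V(G)\to\mathbb Z$ satisfy $b(V(G))=0$ and $b(v)\md{2}d_G(v)$ for all $v$. If
$b(A)<d_G(A)+2$ for every vertex set $A$, then $G$ has an orientation with
$\partial=b$.
\end{lem}

The usual hypothesis is $b(A)\le d_G(A)$. It is equivalent to ours because $b(A)$
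and $d_G(A)$ have the same parity.

The next lemma is due to Jafari~\cite{Jafari}. The formulation and the proof, which
we recall for completeness, are those of Naserasr~\cite{Naserasr}.

\begin{lem}[\cite{Jafari,Naserasr}]\label{lem:cover}
Let $x$ be a convex combination of incidence vectors of spanning trees of a
connected graph $G$, and let $\gamma:V(G)\to\mathbb R$ satisfy
$\gamma(V(G))\in\mathbb Z$. Then there is a flow $h$ such that
$\partial h-\gamma$ is integer-valued and $|h(e)|\le x(e)/2$ for every edge $e$.
\end{lem}

\begin{proof}
Fix $\eta>0$. For $\theta:E(G)\to[0,\infty)$, put
$$\Phi(\theta)=\log\sum_T\exp\Big(-\sum_{e\in T}\theta(e)\Big)
+\sum_e(x(e)+\eta)\theta(e),$$
where $T$ runs over the spanning trees. Some tree has $\theta$-weight at most
$\sum_ex(e)\theta(e)$, so $\Phi(\theta)\ge\eta\sum_e\theta(e)$ and $\Phi$ attains a
minimum. At a minimum, put $c(e)=\exp(-\theta(e))$. Let $q(e)$ be the probability
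that $e$ lies in a spanning tree chosen with probability proportional to the
product of its $c$-values. The partial derivatives of $\Phi$ are nonnegative there,
which says that $q(e)\le x(e)+\eta$.

Equip flows with the inner product $\langle f,g\rangle=\sum_ef(e)g(e)/c(e)$, and
choose $h$ of least norm such that $\partial h-\gamma$ is integer-valued. Let $i_e$
be the unit electrical current from the tail to the head of $e$, for the
conductances $c$. By Kirchhoff's theorem, $i_e(e)=q(e)$. Both $h$ and $i_e$ are
orthogonal to all circulations, and $i_e$ differs from the unit flow on $e$ by a
circulation. Hence $\langle h,i_e\rangle=h(e)/c(e)$ and
$\langle i_e,i_e\rangle=q(e)/c(e)$. Since neither of $h\pm i_e$ is shorter than
$h$, we get $|h(e)|\le q(e)/2\le(x(e)+\eta)/2$. Now let $\eta\to0$ and take a
convergent subsequence.
\end{proof}

\subsection{Lifting operations preserving active cuts}

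Let $\gamma:V(G)\to\mathbb R$ satisfy $\gamma(V(G))\in\mathbb Z$. Call a vertex set
$A$ {\bf active} if $\gamma(A)\notin\mathbb Z$; its complement is then active too.
We say that $G$ is {\bf $(\gamma,m)$-connected} if $d_G(A)\ge m$ for all active
sets $A$, and we call an active set {\bf tight} if $d_G(A)=m$. For half-integral
$\gamma$, the following lemma and its uncrossing proof appear in~\cite{Naserasr};
see also~\cite{Zhang}.

\begin{lem}\label{lem:lift}
Let $m$ be a positive even integer and let $G$ be a $(\gamma,m)$-connected graph
with even degrees. If $v$ is not isolated and $\{v\}$ is not tight, then two edges
at $v$ can be lifted so that the resulting graph is $(\gamma,m)$-connected.
\end{lem}

\begin{proof}
Fix an edge $vx$, and let $\mathcal T$ be the family of tight sets that contain $x$
but not $v$. All cuts are even. Hence it suffices to find another edge $vy$ such
that $y$ lies in no member of $\mathcal T$. We may assume that
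$\mathcal T\neq\emptyset$.

Let $A,B\in\mathcal T$. Because of the edge $vx$, we have
$d_G(A\setminus B)+d_G(B\setminus A)\le2m-2$. So one of these two sets, say
$A\setminus B$, is not active. Modulo $1$, we then have
$\gamma(A\cap B)\equiv\gamma(A)$ and $\gamma(A\cup B)\equiv\gamma(B)$. Thus
$A\cap B$ and $A\cup B$ are active, and submodularity gives $A\cup B\in\mathcal T$.
Therefore $\mathcal T$ has a member $X$ containing all the others.

Suppose that $X$ contains every neighbour of $v$. Then
$0\le d_G(X\cup\{v\})=m-d_G(v)<m$, so $X\cup\{v\}$ is not active. Hence $\{v\}$ is
active and $d_G(v)\le m$, which makes $\{v\}$ tight, a contradiction. So $v$ has a
neighbour $y\notin X$.
\end{proof}

%==============================================================================
\section{Orientations modulo $k$: edge-connectivity at least $2k$}\label{sec:edge}

We first prove a fractional version of Theorem~\ref{thm:main}(i).

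\begin{prop}\label{prop:fractional}
Let $m$ be a positive even integer, let $G$ be a $(\gamma,m)$-connected graph with
even degrees, and let $z$ be a vertex with $|\gamma(z)|<1$. Then there is a flow
$h$ with $|h|\le1/m$ such that $\partial h-\gamma$ is integer-valued,
$\partial h(z)=\gamma(z)$, and $|\partial h(v)|<1$ for every vertex $v$.
\end{prop}

\begin{proof}
We use induction on $|V(G)|+|E(G)|$; the case of one vertex is trivial. An isolated
vertex is not active and can be deleted. (If it is $z$, then $\gamma(z)=0$, and any
other vertex can take its role after we shift its $\gamma$-value by an integer.) If
Lemma~\ref{lem:lift} applies, we lift, use induction, and send the value of the new
edge, if there is one, along the two lifted edges. So we may assume that every
singleton is tight. The condition $|\partial h(v)|<1$ now follows from the others,
because $|\partial h(v)|\le d_G(v)/m=1$ and $\partial h(v)\notin\mathbb Z$.

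Suppose first that some nonempty $A\subseteq V(G)\setminus\{z\}$ has $d_G(A)<m$,
and choose $A$ minimal. Then $|A|\ge2$. Induction applied to $G/A$, with value
$\gamma(A)$ at the new vertex, defines $h$ on all edges outside $G[A]$. If there is
no such set, put $A=V(G)\setminus\{z\}$ and send $\gamma(z)/m$ out of $z$ along
each of its $m$ edges.

In both cases, all requirements hold at the vertices outside $A$, and the remaining
demands on $A$ have an integer sum. Moreover, $d_G(A)\le m$, and $d_G(X)\ge m$ for
every nonempty proper subset $X$ of $A$. A partition of $A$ into $r\ge2$ parts is
therefore crossed by at least $(rm-m)/2$ edges of $G[A]$. By the theorem of
Nash-Williams~\cite{NW} and Tutte~\cite{Tutte}, $G[A]$ has $m/2$ edge-disjoint
spanning trees. Lemma~\ref{lem:cover}, applied to their average, extends $h$ to
$G[A]$ with $|h|\le1/m$.
\end{proof}

The following theorem contains Theorem~\ref{thm:main}(i).

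\begin{thm}\label{thm:local}
Let $G$ be a graph and let $p:V(G)\to Z_k$ be admissible. If $d_G(A)\ge2k$ for every
vertex set $A$ with $\beta(A)\ne0$, then $G$ has a $p$-orientation such that
$$|d^+_G(v)-d_G(v)/2|<k\qquad\text{for every vertex }v.$$
In addition, at one chosen vertex $z$ we may require $d^+_G(z)=j$, where $j$ is any
integer with $j\md{k}p(z)$ and $|j-d_G(z)/2|<k$.
\end{thm}

\begin{proof}
Represent $\beta$ by integers, with $\beta(z)=2j-d_G(z)$, and put
$\gamma=\beta/(2k)$. Replace every edge $e$ by two parallel copies $e'$ and $e''$.
The new graph has even degrees and is $(\gamma,4k)$-connected. Take $h$ from
Proposition~\ref{prop:fractional} and define $f(e)=2k(h(e')+h(e''))$. Then
$|f|\le1$, so $b=\partial f$ satisfies $b(A)\le d_G(A)$ for all $A$. Also
$b(v)\md{2k}\beta(v)$ and $|b(v)|<2k$ for all $v$, and $b(z)=2j-d_G(z)$.
Lemma~\ref{lem:Hakimi} gives the orientation.
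\end{proof}

The corresponding hypothesis in~\cite{Hasanvand} is $d_G(A)\ge2k-2+|\beta(A)|$
whenever $\beta(A)\neq0$, with $\beta(A)$ represented in $[-k,k]$. Ours asks for
less when $|\beta(A)|\ge3$, and for one more edge when $|\beta(A)|=1$.

%==============================================================================
\section{Orientations modulo $k$: $(k,l_0)$-partition-connected graphs}
\label{sec:partition}

Hasanvand~\cite{Hasanvand} proved the conclusion of the next theorem for $k\ge3$
and $(2k-2,l_0)$-partition-connected graphs, allowing
$\max\{s,s_0\}\le l_0+(k-1)(1-\chi_z)$. His result follows from ours by directing
$k-2$ of the trees toward $z$. The reductions below are in the spirit of his proof.

\begin{thm}\label{thm:partition}
Let $G$ be a $(k,l_0)$-partition-connected general graph with $z\in V(G)$, and let
$p:V(G)\to Z_k$ be admissible. Suppose that $s,s_0:V(G)\to\mathbb Z$ satisfy
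$$s+s_0+k-1\le d_G\qquad\text{and}\qquad\max\{s,s_0\}\le l_0+1-\chi_z.$$
Then $G$ has a $p$-orientation with $s(v)\le d^+_G(v)\le d_G(v)-s_0(v)$ for every
vertex $v$.
\end{thm}

\begin{proof}
Decompose $G$ into spanning trees $T_1,\dots,T_k$ and a directed factor $F$ with
$d^+_F\ge l_0$. We may assume that $l_0=d^+_F$. We use induction on $|E(G)|$, the
edgeless case being trivial, and two reductions.
\begin{enumerate}
\item[(L)] Lift two edges at $v$, or delete a loop at $v$, and subtract $1$ from
$p(v)$, $s(v)$, and $s_0(v)$.
\item[(R)] Suppose that $v$ has no loop and $\max\{0,s(v),s_0(v)\}\le d_G(v)-k+1$.
The interval from $\max\{0,s(v)\}$ to $d_G(v)-\max\{0,s_0(v)\}$ then contains at
least $k$ integers, so the edges at $v$ can be directed to meet the requirements at
$v$. For each edge directed from $u$ to $v$, subtract $1$ from $p(u)$ and $s(u)$.
For each edge directed from $v$ to $u$, subtract $1$ from $s_0(u)$. Then delete
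$v$.
\end{enumerate}
Both reductions preserve admissibility and the inequality $s+s_0+k-1\le d_G$, and a
solution of the reduced problem yields a solution of the original one. A loop can
be removed by (L). So assume that $G$ is loopless and has at least two vertices.
Then $d_G\ge k+l_0$, with equality at $v$ exactly when $v$ is a leaf of every $T_i$
and no edge of $F$ enters $v$.

\step{Case 1. Some vertex $v$ has $l_0(v)>0$ and $d_G(v)>k+l_0(v)$.}
Let $vw$ be an edge of $F$ leaving $v$. If an edge $uv$ of $F$ enters $v$, lift the
two to an edge of $F$ directed from $u$ to $w$. Otherwise $v$ has degree at least
two in some $T_i$. Choose an edge $uv$ of $T_i$ that is not on the path of $T_i$
from $v$ to $w$, lift $uv$ and $vw$, and replace $T_i$ by the tree $T_i-uv+uw$. In
both cases $l_0$ drops by one at $v$ and is unchanged elsewhere, so (L) and
induction apply.

\step{Case 2. Some vertex $v\ne z$ has $d_G(v)=k+l_0(v)$.}
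Here (R) applies to $v$. The graphs $T_i-v$ are trees and $l_0$ is unchanged on
$G-v$, so induction applies.

\step{Case 3. $l_0(z)>0$ and $d_G(z)=k+l_0(z)$.}
Use (L) on the edge $uz$ of $T_1$ and an edge $zw$ of $F$, and put the new edge in
$F$, directed from $u$ to $w$. Now $z$ has degree $k+l_0(z)-2$, and its values of
$s$ and $s_0$ are at most $l_0(z)-1$. So (R) removes $z$. Since $d^+_F(u)$ has
increased by one, induction applies with $u$ in place of $z$.

\step{Case 4. None of the above holds.}
Then $F$ has no edges, and $d_G(v)>k$ for all $v\ne z$. It suffices to find a
$p$-orientation with $|\partial(v)|<d_G(v)$ for all $v\ne z$. Add a spanning star
$S$ of new edges centred at $z$, and take $0<\varepsilon<1/(k|V(G)|)$. Apply
Lemma~\ref{lem:cover} with $\gamma=\beta/(2k)$, giving weight $(1-\varepsilon)/k$
to each $T_i$ and weight $\varepsilon$ to $S$. After multiplying by $2k$, we obtain
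a flow $f$ with $|f|\le1-\varepsilon$ on $G$ and $|f|\le k\varepsilon$ on $S$, such
that $b=\partial f\md{2k}\beta$. For every vertex set $A$ and every $v\ne z$,
$$b(A)<d_G(A)+1\qquad\text{and}\qquad
|b(v)|\le(1-\varepsilon)d_G(v)+k\varepsilon<d_G(v).$$
Lemma~\ref{lem:Hakimi} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Assume that $|V(G)|\ge2$. Directing $m-k$ trees toward $z$ shows that $G$ is
$(k,l_0)$-partition-connected with $l_0=(m-k)(1-\chi_z)$. Apply
Theorem~\ref{thm:partition} with $s(z)=s_0(z)=0$, and with $s(v)=m-k+1$ and
$s_0(v)=\min\{m-k+1,\,d_G(v)-m\}$ for $v\ne z$.
\end{proof}

For $k\ge3$, the $k$ trees cannot be replaced by $k-1$. Indeed, the examples in the
next section are $(2k-2)$-edge-connected, and hence $(k-1)$-tree-connected.

%==============================================================================
\section{Sharpness: graphs with edge-connectivity $2k-1$}

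\subsection{Blocks and links}

Throughout this section $k\ge5$, except in Remark~\ref{rem:open}. A {\bf block} of
a graph will mean a set of $2k-2$ pairwise adjacent vertices whose degrees lie
between $2k-1$ and $2k+1$. Blocks can be contracted when we check
edge-connectivity.

\begin{lem}\label{lem:block}
If contracting some pairwise disjoint blocks of $G$ gives a
$(2k-1)$-edge-connected graph, then $G$ is $(2k-1)$-edge-connected.
\end{lem}

\begin{proof}
Otherwise, a minimum cut $d_G(X)\le2k-2$ splits a block $U$. As $2(2k-4)>2k-2$, we
may assume that $X\cap U$ is a single vertex $v$. Since $d_G(v)\ge2k-1$, the set
$X\setminus\{v\}$ is nonempty. At least $2k-3$ edges at $v$ leave $X$ and at most
four do not. Hence $d_G(X\setminus\{v\})<d_G(X)$, a contradiction.
\end{proof}

Let $H$ be a graph with a set $W$ of $k-1$ vertices. To {\bf link} two vertices $u$
and $v$ by $(H,W)$, we add a new copy of $H$ and join every vertex of the copy of
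$W$ to both $u$ and $v$.

\subsection{Prescribed out-degrees for every $k\ge5$}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We construct the graph in three steps and then check its edge-connectivity.

\step{Step 1. The graph $H$.}
Partition the vertices of $K_{2k-2}$ into sets $C$, $P$, and $W$ of sizes $3$,
$k-4$, and $k-1$. Obtain $H$ by adding new edges that form a triangle on $C$ and a
spanning path on $P$. Put $p_0=2$ on $C$ and $p_0=1$ elsewhere. Then
$$|E(H)|=2k^2-4k+1=p_0(V(H))+k(2k-6).$$
We claim that $H$ has no $p_0$-orientation. All degrees are at most $2k-1$, so each
out-degree would be $p_0(v)$ or $p_0(v)+k$. By the displayed identity, exactly four
vertices would have out-degree $p_0(v)$. If $c$ of them lie in $C$, their
out-degrees sum to $4+c$. But they span at least $6+\binom c2>4+c$ edges, which
proves the claim.

\step{Step 2. The ring $R$.}
Let $n=\lceil k/2\rceil$. Take vertices $u_1,\dots,u_n$, with indices modulo $n$,
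and link $u_i$ to $u_{i+1}$ by a copy $(H_i,W_i)$ of $(H,W)$ for every $i$. Call
this graph $R$. We attach $2k-1$ {\bf free edges} to $R$, whose other ends will be
specified in Step~3. In each $H_i$, attach one at each end of the added path; for
$k=5$, both are at the same vertex. Attach one at each $u_i$, and the remaining
$2k-1-3n\ge0$ at $u_1$. Every vertex of every $H_i$ now has degree $2k-1$.

Define $p=p_0+1$ on each $W_i$, and $p=p_0$ on the rest of $H_i$. Put $p(u_i)=1$
for $2\le i\le n$, and choose $p(u_1)$ so that $p(V(R))\md{k}|E(R)|$.

We claim that if all free edges are directed into $R$, then the out-degrees cannot
agree with $p$ modulo $k$. Suppose that they do. Let $a_i$ edges be directed from
$u_i$ to $W_i$, and $b_i$ edges from $W_i$ to $u_{i+1}$. Summing the out-degrees
over $H_i$ gives
$$|E(H)|+(k-1-a_i)+b_i\md{k}p_0(V(H))+(k-1),$$
and so $a_i=b_i$. If this number is $0$ or $k-1$, then every vertex of $W_i$ has
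exactly one outgoing edge outside $H_i$. Then $H_i$ has a $p_0$-orientation,
contrary to Step~1. Thus $1\le a_i\le k-2$. For $2\le i\le n$, the condition at
$u_i$ reads $(k-1-a_{i-1})+a_i\md{k}1$, which in this range forces $a_i=a_{i-1}+2$.
Hence $a_n\ge2n-1\ge k-1$, a contradiction.

\step{Step 3. The graph $G$.}
We finish with a counting argument of the kind used in~\cite{JLPT}. Take $2k$
copies of $(R,p)$, and pair their free edges so that any two copies are joined by
exactly one edge. There are $k(2k-1)$ such edges, so $p$ is admissible for the
resulting graph $G$. In a $p$-orientation, the number of edges leaving a copy of
$R$ is divisible by $k$, by the choice of $p(u_1)$. It is not zero, by Step~2. This
requires at least $2k^2>k(2k-1)$ edges between the copies. Hence $G$ has no
$p$-orientation.

\step{Step 4. Edge-connectivity.}
By Lemma~\ref{lem:block}, we may contract all copies of $H$. Each copy of $R$
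becomes a cycle with edges of multiplicity $k-1$, and each of its vertices has an
edge to another copy. A cut that splits no copy is a cut of $K_{2k}$, and so has at
least $2k-1$ edges. A cut that splits two copies has at least $4k-4$ edges. A cut
that splits exactly one copy has at least $2k-2$ edges in that copy. It has at
least one more edge, because the graph stays connected when the edges of that copy
are deleted.
\end{proof}

Hasanvand~\cite{Hasanvand} introduced the least integer $\lambda_k$ with the
following property. If $p$ is admissible, $d_G(z_0)<\lambda_k$, and
$d_G(A)\ge\lambda_k$ whenever $\emptyset\ne A\subsetneq V(G)\setminus\{z_0\}$, then
every orientation of the edges at $z_0$ with $d^+_G(z_0)\md{k}p(z_0)$ extends to a
$p$-orientation. We can now evaluate this parameter.

\begin{cor}
For every $k\ge5$, we have $\lambda_k=2k$.
\end{cor}

\begin{proof}
With $2k$ in place of $\lambda_k$, the count in Proposition~\ref{prop:fractional}
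shows that $G-z_0$ is $k$-tree-connected, so Theorem~\ref{thm:Jafari} gives the
extension. To exclude smaller values, add an isolated vertex $z_0$ to the graph of
Theorem~\ref{thm:main}(ii).
\end{proof}

\subsection{Modulo $k$-orientations and Jaeger's conjecture}

The ring above uses the freedom to choose $p$. For modulo $k$-orientations, we
produce the required shifts with a vertex of degree $k$, which has to be a source
or a sink. A {\bf bundle} is a set of parallel edges. The {\bf net flow} from $X$
to $Y$ is the number of edges directed from $X$ to $Y$ minus the number directed
from $Y$ to $X$.

\begin{proof}[Proof of Theorem~\ref{thm:Jaeger}]
By Theorem~\ref{thm:HLWZ}, we may assume that $k=2t+1\in\{5,7,9\}$. Call a graph
{\bf bad} if it has no modulo $k$-orientation. We construct bad graphs $H$, $B$,
$J$, $N$, and $G$ in turn.

\step{Step 1. The graph $H$.}
As in~\cite{HLWZ}, obtain $H$ from $K_{2k-2}$ by adding $t-1$ vertex-disjoint
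triangles of new edges. All degrees are odd and less than $2k$. In a modulo
$k$-orientation, $k-1$ vertices would therefore have $\partial=k$, and the other
$k-1$ would have $\partial=-k$. But the cut between them has at most
$(k-1)^2+2(t-1)<k(k-1)$ edges. So $H$ is bad.

The triangles miss $t+3\le k$ vertices. Choose a set $W$ of $k-1$ vertices and a
vertex $w_0\notin W$ such that $W\cup\{w_0\}$ contains all the missed vertices.

\step{Step 2. The graph $B$.}
This graph has a vertex $z$ of degree $k$ and the bundles listed below. The starred
bundles have $k-3$ edges each.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l|l}
$k$ & sizes of $zv_1,zv_2,\dots$ & other bundles and their sizes\\ \hline
$5$ & $2,1,2$ & $v_1v_2:2^*,\ \ v_2v_3:2^*,\ \ v_3v_1:3$\\
$7$ & $3,2,2,0,0$ & $v_1v_2:4^*,\ \ v_4v_5:4^*,\ \ v_1v_3:4,$\\
    &             & $v_2v_4:2,\ \ v_2v_5:3,\ \ v_3v_4:3,\ \ v_3v_5:4$\\
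$9$ & $2,1,3,1,2$ &
$v_1v_2:6^*,\ \ v_2v_3:6^*,\ \ v_3v_4:6^*,\ \ v_4v_5:6^*,\ \ v_5v_1:7$
\end{tabular}
\end{center}
Suppose that $B$ has a modulo $k$-orientation.

First let $k\in\{5,9\}$. After reversing all edges if necessary, $z$ is a source.
The net flow $f$ from $v_{t+1}$ to $v_1$ is odd and $|f|\le k-2$, so
$f\not\equiv0\pmod k$. The net flow along a starred bundle is even and at most
$k-3$ in absolute value, so it is not $\pm1$ modulo $k$. For $k=5$, these net flows
are congruent to $f+2$ and $f+3$, which excludes $f\equiv2,4$ and $f\equiv1,3$. For
$k=9$, they are congruent to $f+2$, $f+3$, $f+6$, and $f+7$, which excludes the
pairs $\{6,8\}$, $\{5,7\}$, $\{2,4\}$, and $\{1,3\}$. No residue is left for $f$.

Now let $k=7$. The degrees of $z,v_1,\dots,v_5$ are $7,11,11,13,9,11$. Hence
$\partial=7$ on a set $S$ of three vertices, $\partial=-7$ elsewhere, and
$d_B(S)\ge21$. Since $d_B(\{z,v_1\})=d_B(\{v_4,v_5\})=12<14$, the set $S$ contains
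exactly one vertex from each of the pairs $\{z,v_1\}$, $\{v_4,v_5\}$, and
$\{v_2,v_3\}$. Its cut has $3+4$ edges inside the pairs, and six edges between
$\{v_2,v_3\}$ and each of the other two pairs. So $d_B(S)=19$, a contradiction.
Thus $B$ is bad in all three cases.

\step{Step 3. The graph $J$.}
Obtain $J$ from $B$ by deleting each starred bundle $uv$ and linking $u$ to $v$ by
$(H,W)$. Suppose that $J$ has a modulo $k$-orientation, and consider one link. The
net flows from $u$ to $W$ and from $W$ to $v$ are even, congruent modulo $k$, and
at most $k-1$ in absolute value. So they have a common value $f$. If $|f|=k-1$,
then every vertex of $W$ has one incoming and one outgoing edge outside the copy of
$H$, which contradicts Step~1. Hence $|f|\le k-3$, and the deleted bundle can be
oriented with net flow $f$. Doing this for every link contradicts Step~2. So $J$ is
bad.

Let $M$ consist of the copies of $w_0$, together with $v_4$ when $k=7$. In all
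three cases $|M|=t$; write $M=\{m_1,\dots,m_t\}$.

\step{Step 4. The graph $N$.}
Take $J$, a second copy $J'$ with corresponding vertices $z'$ and $m_i'$, and two
new vertices $x$ and $y$. Add $t$ parallel edges $xz$, $t$ parallel edges $yz'$,
the three edges $xz'$, $yz$, $zz'$, and the paths $xm_iz'$ and $ym_i'z$ for
$1\le i\le t$. In the resulting graph $N$, both $x$ and $y$ have degree $k$. The
cut between $V(J)\cup\{x\}$ and $V(J')\cup\{y\}$ has $k+2$ edges, namely $zz'$ and
the edges of
$$E_1=\{xz',m_1z',\dots,m_tz'\}\qquad\text{and}\qquad
E_2=\{yz,m_1'z,\dots,m_t'z\}.$$

In a modulo $k$-orientation, the net flow across this cut is $\pm k$, so exactly
one of its edges is directed against the others. By symmetry, that edge is not in
$E_1$. After reversing the orientation if necessary, all edges of $E_1$ enter $z'$.
Since $xz'$ leaves $x$, the vertex $x$ is a source. Each $m_i$ therefore has one
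incoming and one outgoing edge outside $J$. In the induced orientation of $J$, we
have $\partial\md{k}0$ at every vertex other than $z$, and hence at $z$ as well.
This contradicts Step~3. So $N$ is bad.

\step{Step 5. The graph $G$.}
Following~\cite{HLWZ}, take a wheel with rim $c_1c_2\dots c_{2k-1}$. Replace each
rim edge $c_ic_{i+1}$ by a copy $N_i$ of $N$ with $x=c_i$ and $y=c_{i+1}$. For
$k=5$, the resulting graph $G$ has $370$ vertices.

Suppose that $G$ has a modulo $k$-orientation, and let $f_i\in\{0,\dots,k-1\}$ be
the residue of the net outflow of $c_i$ in $N_i$. The net outflow of $c_{i+1}$ in
$N_i$ is congruent to $-f_i$, so $f_i\ne0$ by Step~4. The condition at $c_i$ gives
$f_i-f_{i-1}\md{k}\pm1$, and therefore $|f_i-f_{i-1}|=1$. Thus the parity of $f_i$
alternates around an odd cycle, which is impossible. So $G$ is bad.

\step{Step 6. Edge-connectivity.}
Every copy of $H$ is a block of $G$. By Lemma~\ref{lem:block}, we may contract all
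of them. We keep the names $J$, $M$, $N$, and $G$ for the contracted objects.

Form an auxiliary graph $B^+$ from $B$ by adding a triangle $uvz$ for every starred
bundle $uv$, and two further edges $v_4z$ when $k=7$. This graph is
$(2k-1)$-edge-connected. Indeed, for $k\in\{5,9\}$ it is a wheel whose rim bundles
have size $k-2$, whose spoke bundles have size at least $3$, and whose hub has
degree $2k-1$. For $k=7$ it is $13$-regular on six vertices, and all its bundles
have size at most $4$, apart from two disjoint bundles of size $5$. So two vertices
span at most $5$ edges and three vertices span at most $13$, which gives cuts of
size at least $16$ and $13$.

We deduce that
\begin{equation}\label{eq:J}
d_J(S)+2|S\cap M|\ge2k-1\qquad
\text{whenever }\emptyset\ne S\subseteq V(J)\setminus\{z\}.
\end{equation}
If $S$ misses $V(B)$, then each of its vertices contributes $2k$. Otherwise, we
compare the left side with $d_{B^+}(S\cap V(B))$. A starred bundle $uv$ and its
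triangle contribute $0$, $k-1$, or $2$ to the latter, according as $S$ contains
none, one, or both of $u$ and $v$. The corresponding link, whose middle vertex is
in $M$, contributes at least as much to the left side. All other contributions are
equal. This proves~\eqref{eq:J}. Since $2|M|=k-1$, it also shows that $J$ is
$k$-edge-connected.

Next we show that $d_N(S)\ge2k-1$ for every nonempty
$S\subseteq V(N)\setminus\{x,y\}$. Up to symmetry there are three cases.
\begin{itemize}
\item If $z,z'\notin S$, apply~\eqref{eq:J} to $J$ or to $J'$.
\item If $z,z'\in S$, the cut contains the $2t+2$ edges from $\{z,z'\}$ to
$\{x,y\}$, and an edge of each path $xm_iz'$ and $ym_i'z$. So $d_N(S)\ge4t+2=2k$.
\item If $z\in S$ and $z'\notin S$, the cut contains the $t+2$ edges from $z$ to
$\{x,y,z'\}$, and an edge of each path $ym_i'z$. In addition, it contains at least
$k$ edges of $J$ or, if $V(J)\subseteq S$, all $2t$ edges of the paths $xm_iz'$.
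Again $d_N(S)\ge2k$.
\end{itemize}
Moreover, the paths $xzm_i'y$ and $xm_iz'y$ give $k-1$ edge-disjoint paths from $x$
to $y$ in $N$.

Finally, consider a cut of $G$. If it separates two rim vertices, then it contains
a spoke and at least $k-1$ edges from each of two copies of $N$. Otherwise, one
side has no rim vertex. That side contains the hub, which has $2k-1$ spokes, or it
contains an inner vertex of some $N_i$. In every case the cut has at least $2k-1$
edges.
\end{proof}

\begin{remark}\label{rem:open}
Our constructions do not reach $k\in\{3,4\}$. In these two cases, edge-connectivity
$2k$ is sufficient and $2k-2$ is not. For $k=3$, an example is due to Jaeger,
Linial, Payan, and Tarsi~\cite{JLPT}. For $k=4$, take $p=0$ on the
$6$-edge-connected Cartesian product of $K_5$ and $C_4$; compare~\cite{Claws}. It
has $20$ vertices and $60$ edges, so a $p$-orientation would have five sinks, two
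of them in the same copy of $K_5$. The existence of $p$-orientations modulo $3$ in
all $5$-edge-connected graphs is a conjecture of~\cite{JLPT} that implies Tutte's
$3$-flow conjecture. We also leave open whether edge-connectivity $7$ suffices for
$k=4$.
\end{remark}

%==============================================================================
\end{document}
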